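# A short proof of the semi-global extension theorem for maximally complex submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Della Sala and Saracco proved that a maximally complex submanifold of a relatively compact domain $A$ in a strongly pseudoconvex boundary bounds a complex variety with isolated singularities, outside the holomorphic hull of $bA$. We deduce this from Lewy's local extension theorem, Hartogs' figure and basic facts about analytic sets. The proof does not use the Harvey–Lawson theorem or any extension theorem for analytic sets, and it treats all dimensions at once.

## 1. Statement and earlier work

Let $\Omega\subset\mathbb C^n$ be a strongly pseudoconvex domain, possibly unbounded. Thus $\Omega=\{\rho<0\}$ in a neighbourhood of $b\Omega$, where $\rho$ is smooth and strictly plurisubharmonic. For a compact set $K\subset\overline\Omega$, put
$$\widehat K=\{z\in\overline\Omega:\ |f(z)|\le \max_K|f|\ \text{ for all } f\in\mathcal O(\overline\Omega)\},$$
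with the convention $\max_\emptyset=-\infty$. A smooth submanifold $M$ of dimension $2m+1$ is *maximally complex* if $T^c_pM=T_pM\cap iT_pM$ has complex dimension $m$ at every point.

**Theorem 1.** *Let $K\subset b\Omega$ be compact. Let $M$ be a bounded, relatively closed, maximally complex submanifold of $b\Omega\setminus K$, of dimension $2m+1\ge3$. Then there is a bounded analytic subset $W$ of $\Omega\setminus\widehat K$, of pure dimension $m+1$ and with isolated singularities, such that $bW:=\overline W\setminus W$ satisfies*
$$bW\setminus\widehat K=M\setminus\widehat K .$$
*Near each point of $M\setminus\widehat K$, the set $W\cup M$ is a $C^1$ manifold with boundary $M$.*

Let $A\Subset b\Omega$ be a domain and $K=bA$. A closed submanifold of $A$ is then bounded and closed in $b\Omega\setminus K$. So Theorem 1 contains the main theorem of Della Sala and Saracco [DS2, Theorem 3.1]. The hypothesis $A\Subset b\Omega$ is stated in their introduction, and §7 shows that it cannot be dropped. We follow the 2006 version of [DS2]. The later journal version also considers weakly pseudoconvex domains, which we do not treat.

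**Earlier proofs.** The compact case is due to Harvey and Lawson [HL]. I know three approaches to results of this kind.

1. *Slicing.* The proof in [DS2] builds on [DS1]. It attaches a collar to $M$, cuts $M$ by level sets of holomorphic functions, and fills each slice by the Harvey–Lawson theorem. Bochner–Martinelli integrals show that the fillings vary holomorphically. The varieties obtained from different functions are then patched together. The case $m=1$ needs separate arguments for the moment condition and for the patching.

2. *Relative Harvey–Lawson theory.* Chirka proved that a bounded maximally complex cycle of dimension at least $3$ in the complement of a polynomially convex compact set bounds a holomorphic chain there ([C]; see also [Sa, Proposition 5]). This result contains the Harvey–Lawson theorem, so quoting it would only move the difficulty.

3. *Continuation of analytic sets.* For compact $M$, one can continue a collar inwards through a shrinking family of spheres. This method is due to Rothstein and Rothstein–Sperling [R, RS]; see also [Si]. The shortest account I know is Baracco's [B], which is the closest to ours. Here the local extensions must be fitted together along each sphere, and the result must be shown to be single-valued. For related noncompact results obtained by cohomological methods, see [ST].

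**What is new.** The contribution is the proof. We regard the collar as an analytic subset of $\Omega\setminus F$, where the "hole" $F$ is compact and convex with respect to plurisubharmonic functions. We then take a *minimal* hole of this kind. If it were not contained in $\widehat K$, it would have a peak point inside $\Omega$, and a small cap around that point could be removed.

Only one local extension, at one point, is therefore needed. There are no slices to fill, no family of hypersurfaces to cross, no comparison of different continuations, and no special case $m=1$.

Several ingredients are classical. Lemma 2 is a variant of Rothstein's local theorem and uses the usual device of extending symmetric functions (compare [B, Proposition 2.1]). The collar construction follows [DS1]. Removing one point from a minimal singular set is a familiar scheme in the theory of removable singularities of CR functions (see [MP]). All the lemmas are proved below.

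## 2. Tools

We use the following textbook facts. For (T1)–(T3) see [C, Chapter 1]. The empty set counts as an analytic set of any pure dimension, and $\xi\cdot z=\sum\xi_jz_j$.

**(T1) Components and dimension.** An analytic set has at most countably many irreducible components, and its singular locus is analytic. If $Z,Y$ are analytic in the same open set, $Z$ is irreducible, and a nonempty open part of $Z$ lies in $Y$, then $Z\subset Y$. If $Z$ has pure dimension $k\geq1$ and $f$ is holomorphic, then $Z\cap\{f=0\}$ has dimension at least $k-1$ at each of its points. Equality holds if $f$ vanishes identically on no component of $Z$.

**(T2) Maximum principle.** Let $Z$ be an analytic set without isolated points in an open set $G\subset\mathbb C^n$, and let $u$ be continuous and plurisubharmonic on $G$. Then $Z\cap\{u\ge t\}$ is never compact and nonempty. Indeed, $u|_Z$ would otherwise attain its maximum and be constant on a component. That component would be compact and of positive dimension, which is impossible.

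**(T3) Branched coverings.** Let $Z$ be analytic of pure dimension $k$ in an open subset of $\mathbb C^n$. Let $\pi:Z\to H$ be a proper holomorphic map to a connected open set $H\subset\mathbb C^k$. Then, for some $\mu\ge0$, the points of each fibre $\pi^{-1}(w)$ can be listed with repetitions as $a_1(w),\dots,a_\mu(w)$, in such a way that
$$P(w;z,\xi)=\prod_{j=1}^{\mu}\xi\cdot\big(z-a_j(w)\big)$$
is a polynomial in $(z,\xi)\in\mathbb C^n\times\mathbb C^n$ with coefficients holomorphic in $w\in H$.

**(T4) Hartogs' figure.** For $k\ge2$ and $s>0$, let
$$\Delta=\{w\in\mathbb C^k:\ |w_1|<s^2,\ \max_{j\ge2}|w_j|<2s\},$$
$$H=\{w\in\Delta:\ \operatorname{Re}w_1>0\ \text{ or }\ \max_{j\ge2}|w_j|>s\}.$$
Then $H$ is connected, and every holomorphic function on $H$ extends to $\Delta$, by the Cauchy integral in $w_2$. A function without zeros extends without zeros, because its reciprocal extends too.

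**(T5) Lewy's theorem** ([L]; [H, Theorem 2.6.13]). Let $S=\{\sigma=0\}$ be a smooth real hypersurface through $0\in\mathbb C^k$, with $d\sigma(0)\ne0$. Suppose the Levi form of $\sigma$ is positive on some vector of $T_0^cS$. Then, near $0$, every smooth CR function on $S$ extends to a $C^1$ function on $\{\sigma\le0\}$ that is holomorphic on $\{\sigma<0\}$.

We also use boundary uniqueness: a function that is holomorphic on one side of $S$, continuous up to $S$ and zero on $S$ vanishes near $S$. To see this, extend it by zero and apply Radó's theorem.

**Convex holes.** Let $\mathcal P$ be the set of continuous real functions on $\overline\Omega$ that are plurisubharmonic in $\Omega$. Call a compact set $F\subset\overline\Omega$ *$\mathcal P$-convex* if for each $q\in\overline\Omega\setminus F$ there is $u\in\mathcal P$ with $u(q)>\max_Fu$. Intersections of $\mathcal P$-convex sets are $\mathcal P$-convex. If $F$ is $\mathcal P$-convex, so is $F\cap\{u\le c\}$ for every $u\in\mathcal P$ and $c\in\mathbb R$.

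## 3. Extension through a peak point

**Lemma 2.** *Let $F$ be $\mathcal P$-convex, and let $V$ be analytic of pure dimension $k\ge2$ in $\Omega\setminus F$. Suppose that $p\in F\cap\Omega$ and $g\in\mathcal O(\Omega)$ satisfy*
$$g(p)=0,\qquad \operatorname{Re}g(z)\le-|z-p|^2\quad\text{on }F\cap\Omega .$$
*Then there are an open neighbourhood $U\subset\Omega$ of $p$ and an analytic subset $Y$ of $U$, of pure dimension $k$, with $Y\setminus F=V\cap U$.*

*Proof.* Take $p=0$.

*Step 1: a branched covering.* Pick a point on each irreducible component of $V$. These countably many points are nonzero, so some linear form $\lambda$ of norm at most $1$ vanishes at none of them. For all but countably many $c$ in the unit disc, $\pi_1=2g+c\lambda^2$ also vanishes at none of them. Fix such a $c$. Then
$$\operatorname{Re}\pi_1(z)\le-|z|^2\quad\text{on }F\cap\Omega. \tag{1}$$
Next choose linear forms $\pi_2,\dots,\pi_k$ of norm at most $1$, in the same way as $\lambda$, so that $\pi_j$ vanishes identically on no component of $V\cap\{\pi_1=\dots=\pi_{j-1}=0\}$. Put $\pi=(\pi_1,\dots,\pi_k):\Omega\to\mathbb C^k$.

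By (T1) and (1), the set $(V\cup F)\cap\pi^{-1}(0)$ is countable. So it misses the boundary of some closed ball $\{|z|\le r\}\subset\Omega$. The set $(V\cup F)\cap\Omega$ is closed in $\Omega$. By compactness there are $s>0$ and $0<r'<r$ such that, with $\Delta$ as in (T4) and $U=\{z:\ |z|<r,\ \pi(z)\in\Delta\}$,
$$(V\cup F)\cap U\subset\{|z|\le r'\}. \tag{2}$$

Let $U_H=U\cap\pi^{-1}(H)$. For $z\in F\cap U$, inequality (1) gives $\operatorname{Re}\pi_1(z)\le0$ and
$$|\pi_j(z)|^2\le|z|^2\le|\pi_1(z)|<s^2\qquad(j\ge2).$$
Hence $U_H\cap F=\emptyset$. Together with (2), this shows that $\pi:V\cap U_H\to H$ is proper.

*Step 2: extending its equations.* Let $P$ be the polynomial (T3) of this covering, and extend its coefficients to $\Delta$ by (T4). The set
$$\{z\in U:\ P(\pi(z);z,\xi)=0\ \text{ for all }\xi\in\mathbb C^n\}$$
is analytic in $U$. It coincides with $V$ in $U_H$, because a product of linear forms in $\xi$ vanishes identically exactly when one factor does. Let $Y$ be the union of its $k$-dimensional components. Then
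$$Y\cap U_H=V\cap U_H. \tag{3}$$

Fix $z$ with $|z|>r'$. By (2), $\bar z\cdot(z-a_j(w))\ne0$ for all $w\in H$ and all $j$. So $w\mapsto P(w;z,\bar z)$ has no zeros on $H$, and hence none on $\Delta$. It follows that $Y\subset\{|z|\le r'\}$.

*Step 3: no component is gained or lost.* Both $V\cap U$ and $Y\setminus F$ are analytic in $U\setminus F$. By (3) and (T1), they are equal provided every irreducible component $Z$ of either set meets $U_H$.

Suppose that $Z$ misses $U_H$. Then $|z|\le r'$ and $\max_{j\ge2}|\pi_j|\le s$ on $Z$. Choose $q\in Z$, and choose $u\in\mathcal P$ with $u(q)>\max_Fu$. The set
$$E=\{z:\ |z|\le r',\ \ \pi_1(z)=\pi_1(q),\ \ \max_{j\ge2}|\pi_j(z)|\le s,\ \ u(z)\ge u(q)\}$$
is a compact subset of $U\setminus F$. Since $k\ge2$, the analytic set $Z'=Z\cap\{\pi_1=\pi_1(q)\}$ has no isolated points. But $Z'\cap\{u\ge u(q)\}=Z\cap E$ is compact and contains $q$. This contradicts (T2). ∎

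## 4. A minimal hole lies in the hull

**Proposition 3.** *Let $K\subset b\Omega$ be compact, and let $F_0$ be $\mathcal P$-convex with $F_0\cap b\Omega\subset K$. Let $V_0$ be analytic of pure dimension $k\ge2$ in $\Omega\setminus F_0$. Then there are a compact set $F\subset F_0\cap\widehat K$ and an analytic subset $V$ of $\Omega\setminus F$, of pure dimension $k$, with $V\setminus F_0=V_0$.*

*Proof.* Consider all pairs $(F,V)$ in which $F\subset F_0$ is $\mathcal P$-convex, $V$ is analytic of pure dimension $k$ in $\Omega\setminus F$, and $V\setminus F_0=V_0$. Write $(F,V)\le(F',V')$ if $F'\subset F$ and $V'\setminus F=V$. A nonempty chain $(F_i,V_i)$ has the upper bound $(\bigcap F_i,\bigcup V_i)$, since analyticity is a local property. By Zorn's lemma there is a maximal pair $(F,V)$. We claim that $F\subset\widehat K$.

Suppose that $q\in F\setminus\widehat K$. Then some $f\in\mathcal O(\overline\Omega)$ has $\operatorname{Re}f(q)>\max_K\operatorname{Re}f$. After multiplying $f$ by a large positive constant, the function $\psi=\operatorname{Re}f+|z|^2$ satisfies $\psi(q)>\max_K\psi$. Let $p$ be a point where $\psi|_F$ attains its maximum. Then $p\notin K$, so $p\in\Omega$. Put
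$$g(z)=f(z)-f(p)+2\bar p\cdot(z-p).$$
On $F$ we have
$$\operatorname{Re}g(z)+|z-p|^2=\psi(z)-\psi(p)\le0. \tag{4}$$

Let $U$ and $Y$ be given by Lemma 2. Choose $\delta>0$ with $\{|z-p|<\delta\}\subset U$, and set
$$F'=F\cap\{\operatorname{Re}g\le-\delta^2\},\qquad V'=(V\cup Y)\setminus F'.$$
The set $F'$ is $\mathcal P$-convex and omits $p$. By (4), $F\setminus F'\subset U$. So $\Omega\setminus F'$ is the union of the open sets $\Omega\setminus F$ and $U\setminus F'$. The set $V'$ coincides with $V$ in the first and with $Y$ in the second. Thus $(F',V')>(F,V)$, contradicting maximality. ∎

## 5. The collar and the initial hole

Strong pseudoconvexity is used only in the next two lemmas.

**Lemma 4.** *Every compact set $L\subset\overline\Omega$ lies in a $\mathcal P$-convex set $F_0$ with $F_0\cap b\Omega=L\cap b\Omega$.*

*Proof.* Let $F_0=\{z\in\overline\Omega:\ u(z)\le\max_Lu\text{ for all }u\in\mathcal P\}$. It is compact because $|z|^2\in\mathcal P$, and it is $\mathcal P$-convex by construction.

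Given $p\in b\Omega\setminus L$, take a small ball $B=\{|z-p|<r\}$ disjoint from $L$, and $\varepsilon>0$ such that $\rho-\varepsilon|z-p|^2$ is plurisubharmonic on $B$. On $\overline\Omega\cap B$ put
$$u=\max\{0,\ \rho+\varepsilon(r^2/2-|z-p|^2)\}.$$
This function vanishes near $bB$, so its extension by zero belongs to $\mathcal P$. It is zero on $L$ and positive at $p$. Hence $p\notin F_0$. ∎

Now let $K$ and $M$ be as in Theorem 1, and put $k=m+1$. A *collar* in an open set $N\subset\mathbb C^n\setminus K$ is a relatively closed subset $C\subset N$, possibly empty, such that:

- $C$ is a $C^1$ submanifold with boundary, and its boundary is $M\cap N$;
- $C\setminus M$ is a $k$-dimensional complex submanifold contained in $\Omega$.

**Lemma 5.** *There is a bounded collar in some open neighbourhood $N$ of $b\Omega\setminus K$.*

*Proof.* We first show that a collar exists near each $p\in b\Omega\setminus K$, and that its germ at $p$ is unique. If $p\notin M$, this germ is empty.

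*Local existence.* Let $p\in M$. Choose complex affine coordinates with $p=0$ and $T_0M+iT_0M=\mathbb C^k\times\{0\}$. Near $0$, $M$ is the graph of a smooth map $\gamma:S\to\mathbb C^{n-k}$ with $d\gamma(0)=0$. Here $S=\{\sigma=0\}$ is a real hypersurface in $\mathbb C^k$, with $d\sigma(0)\neq0$. The projection maps $T^cM$ injectively into $T^cS$, and both bundles have rank $k-1$. So it maps $T^cM$ onto $T^cS$, and $\gamma$ is CR.

Let $J$ denote multiplication by $i$. Take a local section $X$ of $T^cM$ with $X(0)\ne0$, and put $\nu=J[X,JX](0)\in\mathbb C^k\times\{0\}$. If a smooth real function $\phi$ vanishes on $M$, then $d^c\phi=-d\phi\circ J$ annihilates $T^cM$. Hence, at $0$,
$$dd^c\phi(X,JX)=-d^c\phi([X,JX])=d\phi(\nu). \tag{5}$$
Taking $\phi=\rho$ gives $d\rho(\nu)>0$. Thus $d\rho(0)|_{\mathbb C^k}$ is nonzero and vanishes on $T_0S$. After multiplying $\sigma$ by a nonzero constant, we have $d\sigma(0)=d\rho(0)|_{\mathbb C^k}$. Now (5) with $\phi=\sigma$ shows that the Levi form of $\sigma$ is positive on $X(0)$. By (T5), $\gamma$ extends to the side $\{\sigma\le0\}$.

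Consider any $C^1$ extension $\Gamma$ of $\gamma$ to one closed side of $S$, holomorphic off $S$. The differential $d\Gamma(0)$ is complex linear and vanishes on $T_0S$, so it is zero. Therefore $\rho(w,\Gamma(w))$ is a $C^1$ function that vanishes on $S$ and has differential $d\sigma(0)$ at $0$. Consequently
$$\rho(w,\Gamma(w))\ \text{ has the same sign as }\ \sigma(w)\ \text{ near }0. \tag{6}$$
In particular, the graph of the extension given by (T5) is a collar near $0$.

*Local uniqueness.* The tangent space at $0$ of any collar is complex, by continuity, and contains $T_0M$. So it equals $\mathbb C^k\times\{0\}$. Near $0$ the collar is therefore the graph of some $\Gamma$ as above. By (6), $\Gamma$ is defined on the side $\{\sigma\le0\}$, and by boundary uniqueness its germ is determined by $\gamma$.

*Gluing.* Choose closed balls $B_i$ of radius at most $1$, centred on $b\Omega\setminus K$, such that:

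- the family is locally finite in $\mathbb C^n\setminus K$, and the interiors cover $b\Omega\setminus K$;
- there is a collar $C_i$ in a neighbourhood of $B_i$, which is empty if the centre is not in $M$.

The set $C'=\bigcup(C_i\cap B_i)$ is bounded because $M$ is. Let $q\in b\Omega\setminus K$. A small open neighbourhood $N_q$ of $q$ lies in one of the balls, and meets only the finitely many balls that contain $q$. By local uniqueness, we can shrink $N_q$ so that the corresponding $C_i$ all agree in it. Then $C'\cap N_q$ is a collar in $N_q$. Take $N=\bigcup N_q$ and $C=C'\cap N$. ∎

## 6. Proof of Theorem 1

Let $C\subset N$ be given by Lemma 5. The set $L=\overline C\setminus N\subset\overline\Omega$ is compact and satisfies $L\cap b\Omega\subset K$. Let $F_0\supset L$ be given by Lemma 4. Since $\overline C= C\cup L$, the set
$$V_0=(C\cap\Omega)\setminus F_0$$
is a closed complex submanifold of $\Omega\setminus F_0$, of dimension $m+1\ge2$. Let $V$ be its extension from Proposition 3, and put
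$$W=V\setminus\widehat K .$$
This is an analytic subset of $\Omega\setminus\widehat K$ of pure dimension $m+1$. It is bounded, since $W\subset C\cup F_0$.

Each point of $b\Omega\setminus\widehat K$ has a neighbourhood in $N$ that misses $F_0\cup\widehat K$. In that neighbourhood $W$ coincides with $C\setminus M$. As $W$ is closed in $\Omega\setminus\widehat K$, both assertions about the boundary follow.

Finally, $\operatorname{Sing}W\subset F_0$, because $V_0$ is a manifold. Suppose that $\operatorname{Sing}W$ has an irreducible component $Z$ of positive dimension. Take $q\in Z$ and $f\in\mathcal O(\overline\Omega)$ with $|f(q)|>\max_K|f|$. The compact set $F_0\cap\{|f|\ge|f(q)|\}$ misses $\widehat K$. Since $F_0\cap b\Omega\subset K$, it lies in $\Omega\setminus\widehat K$. Hence $Z\cap\{|f|\ge|f(q)|\}$ is compact and nonempty, contradicting (T2). So $\operatorname{Sing}W$ is discrete in $\Omega\setminus\widehat K$. ∎

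## 7. Remarks

**Currents.** Orient $M$ as the boundary of $C$. Stokes' theorem near $M$, together with Lelong's theorem that $[W]$ is closed in $\Omega\setminus\widehat K$, gives $d[W]=[M]$ in $\mathbb C^n\setminus\widehat K$. So the conclusion also holds in the sense of currents.

**Singular data.** Theorem 5.1 of [DS2] extends analytic sets under a hypothesis of depth at least $4$. The following extension statement needs no such hypothesis.

*Let $A\Subset b\Omega$ be open and $K=bA$. Let $X$ be analytic of pure dimension at least $2$ in an open set $U$ with $U\cap b\Omega=A$. Then some analytic subset of $\Omega\setminus\widehat K$, of the same pure dimension, coincides with $X\cap\Omega$ near every point of $A\setminus\widehat K$.*

To prove it, intersect $U$ and $X$ with the open set
$$\{z:\ \operatorname{dist}(z,A)<\min(1,\operatorname{dist}(z,b\Omega\setminus A))\}.$$
Then $L=bU\cap\overline\Omega$ is compact, $L\cap b\Omega\subset K$, and $X\cap\Omega$ is analytic in $\Omega\setminus L$. Now apply Lemma 4 and Proposition 3.

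**Boundedness is necessary.** In $\mathbb C^3$ let
$$\Omega=\{\log|z_1|^2+|z|^2<c\},\qquad X=\{z_1\ne0,\ z_2=e^{1/z_1}\}.$$
The domain $\Omega$ is strongly pseudoconvex and contains $\{z_1=0\}$. By Sard's theorem, choose $c$ so that $X$ is transverse to $b\Omega$. Then $M=X\cap b\Omega$ is closed and maximally complex in $A=b\Omega$, and $K=\emptyset$.

Suppose that $W$ is analytic of pure dimension $2$ in $\Omega$, with $bW=M$. For $a\ne0$, apply (T2) to $|z_2-e^{1/a}|$ on the bounded set $W\cap\{z_1=a\}$. This shows that $W\setminus\{z_1=0\}$ lies in $X$, so it is a union of components of $X\cap\Omega$.

Every component of $X\cap\Omega$ reaches $M$, as one sees by varying $z_3$. By transversality, each point of $M$ lies in the closure of only one component. Hence $W\setminus\{z_1=0\}=X\cap\Omega$. But then $W$ meets the line $\{z_2=1,\ z_3=0\}$ in a countable set that accumulates at $(0,1,0)\in\Omega$. This is impossible for an analytic set.
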